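# The oracle property of sparse LLA estimates when $s\log p=o(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou and Li proved that, in fixed dimension, one step of the local linear approximation (LLA) gives an estimator that is sparse, asymptotically normal and efficient. Its high-dimensional extensions reproduce the maximum likelihood estimator on the true support. In logistic regression that estimator can lose the oracle limit law once the sparsity $s$ exceeds $\sqrt n$. We correct the score in the Zou–Li step to logarithmic order. The resulting polynomial-time estimator has the full oracle property when $s\log p=o(n)$ and the nonzero coefficients exceed a constant times $\sqrt{\log p/n}$. The design is any well-conditioned sub-Gaussian distribution, and it is unknown.

## 1. Known results and what is new

An estimator has the *oracle property* if (a) it selects the true support $S$ with probability tending to one, and (b) its linear functionals are asymptotically normal, centred at the truth, with the efficient variance for known $S$. Write $s=|S|$, and let $\beta_{\min}$ be the smallest modulus of a nonzero coefficient. The *oracle MLE* is the maximum likelihood estimator restricted to $S$.

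Zou and Li [1, Theorem 5] proved (a) and (b) for the one-step LLA estimator with $p$ fixed. The best later results that I know are the following.

- **One step.** Fan, Xue and Zou [2] showed that one LLA step returns the oracle MLE if the initial estimator is accurate in sup norm. With a Lasso start and a restricted eigenvalue condition they need $\beta_{\min}\gtrsim\sqrt{s\log p/n}$. Their bound for logistic regression needs $n\gg s^2$.
- **Several steps.** Multi-stage methods [3, 4, 5] reach the $\ell_2$ rate $\sqrt{s/n}$ when $\beta_{\min}\gtrsim\sqrt{\log p/n}$. In the linear model they give exact recovery with $n\gtrsim s\log p$. For generalized linear models, Loh and Wainwright [6] prove exact recovery without incoherence when $n\gtrsim s^3\log p$. These exact recovery results all identify the output with the oracle MLE.
- **Normality in nonlinear models.** Fan and Lv [7] prove (b) for $s=o(n^{1/3})$. The general theory of Gauss and Nagler [8] reaches about $\sqrt n$ parameters. With *known* support, the jackknife of Lin et al. [9] reaches about $n^{2/3}$.
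- **Special structure.** Without selection, larger dimensions are possible for Gaussian designs [10]. Chang and Kuchibhotla [11] debias smooth functionals of a mean, and reach $d\log^2(en)=o(n)$ for $d$-dimensional precision matrices and linear projection parameters.

This paper proves three things for a class of likelihoods that includes logistic regression.

1. Both (a) and (b) hold when $s\log p=o(n)$ and $\beta_{\min}\ge C\sqrt{\log p/n}$ (Theorem 1). One step suffices from a good initial estimator, and logarithmically many suffice from zero. There is no incoherence condition, no sparsity condition on the inverse information, and no restriction on the concavity of the penalty.
2. With known support of size $d$, efficient estimation is possible when $d\log d=o(n)$ (Theorem 2). For these models this raises the exponent $2/3$ of [9] to $1$.
3. The signal condition is optimal up to a constant, and $n\gtrsim s\log p$ is necessary. No estimator that coincides with the oracle MLE can satisfy Theorem 1 (Proposition 3).

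To my knowledge, for nonlinear models with general correlated designs, (a) and (b) are each new at this scaling. The price is a smoothness assumption stronger than that of [1]. It excludes Poisson regression.

**Borrowed ideas.** Estimating Taylor terms from independent pieces of data is the principle of higher-order influence functions [12] and of [11]. Expanding an implicit function over rooted trees is classical. The LLA contraction follows [3, 5], and the curvature argument follows [13]. Winsorizing at an order statistic is in the spirit of [14], and cross-fitting goes back to [15].

## 2. Setting and results

We observe $N=3n$ independent copies of $z=(x,y)$, with $x\in\mathbb R^p$ and conditional log-likelihood $\ell(x^\top\beta,y)$. The true parameter $\beta^*$ has support $S$, with $s=|S|\ge1$. Put $\psi(t,y)=\partial_t\ell(t,y)$ and $\psi^*=\psi(x^\top\beta^*,y)$. Derivatives of $\psi$ are taken in $t$.

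We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|v\|_{(k)}$ for the Euclidean norm of the $k$ entries of $v$ that are largest in modulus. Everything may depend on $n$ except two constants $A\ge1$ and $a>1$.

- **(A1)** For all $q\ge1$ and all $u$, $\|u^\top x\|_{L_q}\le A\sqrt q\,\|u\|$ and $\|\psi^*\|_{L_q}\le A\sqrt q$.
- **(A2)** $\psi'\le0$, and $|\psi^{(j)}|\le A^jj!$ for all $j\ge1$.
- **(A3)** $E[x\psi^*]=0$, and $\mathcal I:=-E[\psi'(x^\top\beta^*,y)xx^\top]=E[\psi^{*2}xx^\top]\succeq A^{-1}\mathrm{Id}$.
- **(P)** The penalty derivative $p'_\lambda$ takes values in $[0,\lambda]$, is at least $\lambda/2$ on $[0,\lambda]$, and vanishes on $[a\lambda,\infty)$.

SCAD satisfies (P), and so does MCP with $a\ge2$. Logistic regression with a sub-Gaussian design satisfies (A1)–(A3) when $\|\beta^*\|$ is bounded and $E[xx^\top]$ is bounded below. There (A2) follows from Cauchy's estimate, since the logistic function is bounded on $|\operatorname{Im}t|\le\pi/2$.

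### The estimator

Split the sample into three folds of size $n$.

**Fold 1** gives an initial estimator $\tilde\beta$. Put
$$b_j=\tilde\beta_j1\{|\tilde\beta_j|>\lambda\},\qquad T_0=\operatorname{supp}b,\qquad \hat s=\max(1,|T_0|),\qquad c_j(z)=\frac{\psi^{(j)}(x^\top b,y)}{j!}.$$

**Fold 2** gives the Hessian $H=-n^{-1}\sum_i c_1(z_i)x_ix_i^\top$.

**Fold 3** gives a corrected score. Let $R=\lceil\log_4\hat s\rceil$. For $0\le r\le R$ put
$$k_r=\lceil4^{-r}\hat s\rceil,\qquad Q_r=8k_r\lceil n\lambda^2\rceil,\qquad K_r=r+1 .$$
Fix $r$ and a set $T$ of coordinates. Let $M$ be $(H_{TT})^{-1}$, padded with zeros to size $p\times p$.

For a block of $m$ observations and a scalar function $f$, define the winsorized mean
$$W[f]=\frac1m\sum_i x_i\operatorname{clip}(f(z_i),\hat t).$$
Here $\operatorname{clip}(\cdot,t)$ is projection onto $[-t,t]$, and $\hat t$ is the $Q_r$-th largest of the $|f(z_i)|$.

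Let $\tau$ be a rooted tree with ordered children and $|\tau|$ nodes. Give each node its own block of $\lfloor n/|\tau|\rfloor$ observations from fold 3, the blocks being disjoint. Evaluate the nodes from the leaves up, each on its own block:

- A leaf has as its value the block average of $x\,c_0(z)$.
- A node whose children have values $\hat g_1,\dots,\hat g_j$ has the value
$$W\Big[c_j\prod_{l=1}^jx^\top M\hat g_l\Big]+1\{j=1\}\,HM\hat g_1 .$$

Let $\hat g_\tau$ be the value of the root, and set
$$\hat G_r(T)=\sum_{|\tau|\le K_r}\hat g_\tau .$$
There are at most $4^{k-1}$ trees with $k$ nodes. So the sum has fewer than $16\hat s$ terms and is computable in polynomial time.

Given a current estimate $\beta$, take $T=T_0\cup\{j:|\beta_j|>\lambda\}$ and define
$$\mathsf{Step}_r(\beta)=\arg\min_\gamma\Big\{\tfrac12(\gamma-b)^\top H(\gamma-b)-\hat G_r(T)^\top(\gamma-b)+\sum_jp'_\lambda(|\beta_j|)|\gamma_j|\Big\}.\tag{1}$$
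The one-node tree gives the ordinary score, and keeping only that tree makes (1) the Zou–Li step. If an operation is undefined, output $0$; the proof shows that this has vanishing probability.

The *cross-fitted* version of an estimator is its average over the three cyclic permutations of the folds.

**Theorem 1.** *Assume (A1)–(A3) and (P). There is $C_0=C_0(A,a)$ with the following property. Suppose*
$$\lambda\ge C_0\sqrt{\log(ep)/n},\qquad n\lambda^2\to\infty,\qquad s\lambda^2\to0,\qquad\beta_{\min}\ge C_0\lambda,\tag{2}$$
*and*
$$\|\tilde\beta-\beta^*\|=O_P(\sqrt{s/n}).\tag{3}$$
*Let $\hat\beta$ be the cross-fitted version of either*

1. *the one-step estimator $\mathsf{Step}_R(b)$, provided $P(\|\tilde\beta-\beta^*\|_\infty\le\lambda)\to1$; or*
2. *the estimator $\mathsf{Step}_R\circ\dots\circ\mathsf{Step}_0(b)$, with no further condition.*

*Then:*

*(a) $P(\operatorname{sign}\hat\beta=\operatorname{sign}\beta^*)\to1$.*

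*(b) For every deterministic sequence of nonzero $u\in\mathbb R^S$,*
$$\frac{\sqrt N\,u^\top(\hat\beta_S-\beta_S^*)}{(u^\top(\mathcal I_{SS})^{-1}u)^{1/2}}\Rightarrow\mathcal N(0,1).$$

*Moreover, (3) holds if $\tilde\beta$ is obtained by $\lceil\log_2(\sqrt n\lambda)\rceil$ ordinary LLA steps on fold 1, started at zero.*

For fixed $p$ and $\beta^*$, condition (2) reduces to the conditions $\sqrt n\lambda\to\infty$ and $\lambda\to0$ of [1], and the MLE is a valid initial estimator in case 1. For $p\to\infty$, take $\lambda=C_0\sqrt{\log(ep)/n}$. Then case 2 needs only
$$s\log p=o(n),\qquad\beta_{\min}\ge C_0^2\sqrt{\log(ep)/n}.$$

**Theorem 2.** *Assume (A1)–(A3) and $p\log(ep)=o(n)$, with no condition on sparsity or signal strength. Let $b$ be the MLE on fold 1, and take $T=\{1,\dots,p\}$, $\hat s=p$ and $\lambda^2=(\log n)/n$. Then the cross-fitted version of $b+H^{-1}\hat G_R(T)$ satisfies (b) with $S=\{1,\dots,p\}$.*

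**Proposition 3.** *Consider logistic regression.*

*(i) Let $x\sim\mathcal N(0,\mathrm{Id})$, $p\ge2s$, $p\to\infty$ and $0<\gamma\le s^{-1/2}$. Suppose some estimator satisfies (a) uniformly over all $\beta^*$ with $s$ nonzero entries, each equal to $\gamma$. Then $N\gamma^2\gtrsim\log p$, and hence $N\gtrsim s\log p$.*

*(ii) Let $x=(1,Z)$ with $Z$ standard Gaussian, and let $\|\beta^*-e_1\|\to0$. If $s/\sqrt N\to\infty$ and $s\le N^{2/3}$, then the oracle MLE violates (b).*

The setting of (ii) is compatible with (2) whenever $p$ is polynomial in $N$. Failures of this kind are known for other estimating problems [9]. We include a proof within our model class.

## 3. Preliminaries

Throughout, put
$$\rho=\sqrt{s/n},\qquad\delta=\lambda\sqrt s,\qquad\theta=\delta^{1/3},\qquad\kappa=\frac1{4A},\qquad\eta=\frac\kappa{32},\qquad h=\beta^*-b .$$
Thus $\delta\to0$ and $\rho=o(\delta)$. We take $C_0\ge\max(2a,1/\eta)$, and $n$ large. Constants $C$ may change from line to line. They depend only on $A$, $a$ and the constant $\Gamma$ introduced below, while $C_0$ does not depend on $\Gamma$.

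We use Bernstein's inequality in its tail form and in the following moment form. If $E|Z|^k\le k!\,\sigma^2B^{k-2}$ for all integers $k\ge2$, then the centred mean of $m$ independent copies of $Z$ has $L_q$ norm at most $C(\sigma\sqrt{q/m}+Bq/m)$.

**Lemma 4.** *Let $F$ be convex and differentiable, let $\beta^\circ$ be supported on $S$, and let $w_j\ge0$. Let $J\supseteq S$ be such that $w_j\ge\lambda/2$ and $|\nabla_jF(\beta^\circ)|\le\lambda/4$ for all $j\notin J$. Put $\varepsilon=\|\nabla_JF(\beta^\circ)\|+\|w_S\|$. Suppose that, for some $t_0>\varepsilon/\kappa$,*
$$u^\top\{\nabla F(\beta^\circ+tu)-\nabla F(\beta^\circ)\}\ge\kappa t\qquad(0<t\le t_0)\tag{4}$$
*for all unit $u$ with $\|u\|_1\le\sqrt{|J|}+4\varepsilon/\lambda$. Then $F(\gamma)+\sum_jw_j|\gamma_j|$ has a minimizer, and every minimizer is within $\varepsilon/\kappa$ of $\beta^\circ$.*

*Proof.* Let $u$ be a unit vector. The right derivative of the objective along $\beta^\circ+tu$ is at least
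$$u^\top\{\nabla F(\beta^\circ+tu)-\nabla F(\beta^\circ)\}+\tfrac\lambda4\|u_{J^c}\|_1-\varepsilon .$$
The first term is nonnegative. If $\|u_{J^c}\|_1>4\varepsilon/\lambda$, the derivative is therefore positive for all $t>0$. Otherwise (4) applies, and the derivative is positive for $t\in(\varepsilon/\kappa,t_0]$. By convexity, the objective increases strictly along every ray beyond radius $\varepsilon/\kappa$. ∎

Let $F_1$ be the negative average log-likelihood on fold 1. Let $\mathcal U$ be the set of unit vectors with $\|u\|_1\le(9+2/\kappa)\sqrt s$. Put $\bar H=E[H\mid\text{fold 1}]$. By (A1) and (A2), $\|\bar H-\mathcal I\|\le C\|h\|$.

**Lemma 5.** *There is a constant $t_0>0$ such that, with probability tending to one, $F_1$ satisfies (4) at $\beta^*$ for all $u\in\mathcal U$. If $\|h\|=o_P(1)$, then with probability tending to one $u^\top Hu\ge\kappa$ for all $u\in\mathcal U$.*

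*Proof.* Let $D=-\psi'(x^\top\beta^*,y)\in[0,A]$. Since $(t^2-\Lambda^2)_+\le t^4/\Lambda^2$, there is a constant $\Lambda$ such that $E[D\min\{(u^\top x)^2,\Lambda^2\}]\ge3.5\kappa$ for all unit $u$. By symmetrization and contraction, the expected supremum over $\mathcal U$ of the deviation of the corresponding empirical mean is at most
$$C\sqrt s\;E\Big\|\frac1n\sum_i\epsilon_ix_i\Big\|_\infty\le C\sqrt{s\log(ep)/n}\to0,$$
where the $\epsilon_i$ are random signs. So with probability tending to one the empirical mean is at least $2\kappa$ throughout $\mathcal U$. The same argument on fold 2, given fold 1 and with $D=-c_1$, proves the claim about $H$.

For the first claim, put $v=tu^\top x$ and $v'=\operatorname{clip}(v,t\Lambda)$. Monotonicity of $\psi$ and Taylor's theorem give
$$\{\psi^*-\psi(x^\top\beta^*+v,y)\}v\ge\{\psi^*-\psi(x^\top\beta^*+v',y)\}v'\ge Dv'^2-A^2|v'|^3 .$$
Averaging shows that the left side of (4) is at least $t(2\kappa-A^2\Lambda^3t)$. Take $t_0=\kappa/(A^2\Lambda^3)$. ∎

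### The initial estimator

We prove the last assertion of Theorem 1, which is essentially known [5]. Let $\beta^0=0$, let $\beta^{t+1}$ minimize $F_1(\gamma)+\sum_jp'_\lambda(|\beta_j^t|)|\gamma_j|$, and put $d_t=\|\beta^t-\beta^*\|$. For $C_0$ large, Bernstein's inequality gives $\|\nabla F_1(\beta^*)\|_\infty\le\eta\lambda$ with probability tending to one. Work on this event and that of Lemma 5.

In the first step, Lemma 4 with $J=S$ has $\varepsilon\le2\delta$, so $d_1\le2\delta/\kappa$.

Now suppose $d_t\le2\delta/\kappa$, and take $J=S\cup\{j:|\beta_j^t|>\lambda\}$. Then $|J\setminus S|\le d_t^2/\lambda^2$. A coordinate of $S$ with positive weight has error at least $C_0\lambda/2$, so $\|w_S\|\le2d_t/C_0$. Hence
$$\varepsilon\le\|\nabla_SF_1(\beta^*)\|+3\eta d_t\le2\delta .$$
The vectors required in Lemma 4 thus lie in $\mathcal U$, and
$$d_{t+1}\le\|\nabla_SF_1(\beta^*)\|/\kappa+d_t/2\le2\delta/\kappa .$$
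Since $E\|\nabla_SF_1(\beta^*)\|^2\le C\rho^2$, we obtain $d_t=O_P(\rho+2^{-t}\delta)$. This proves (3). ∎

### A good event for folds 1 and 2

Assume (3). Since $\beta_{\min}\ge2\lambda$,
$$\|h\|\le2\|\tilde\beta-\beta^*\|,\qquad|T_0\triangle S|\le\|\tilde\beta-\beta^*\|^2/\lambda^2=o_P(s).$$
Call a vector *sparse* if it has at most $4s$ nonzero entries. For a constant $\Gamma$, let $\mathcal E$ be the event that

- $\|h\|\le\Gamma\rho$ and $|T_0\triangle S|\le s/2$;
- $u^\top Hu\ge\kappa$ for all $u\in\mathcal U$;
- $|u^\top(H-\bar H)v|\le C\delta$ for all sparse unit vectors $u,v$.

The last property holds with probability tending to one. This follows from Bernstein's inequality and a union bound over at most $(9p)^{8s}$ pairs from $1/4$-nets, because $n\delta^2\ge s\log(ep)$ and $n\delta^2\to\infty$.

Thus $\liminf P(\mathcal E)$ is arbitrarily close to one for large $\Gamma$. It suffices to fix $\Gamma$ and argue **conditionally on folds 1 and 2, on $\mathcal E$**. We do so in Sections 5 and 6.

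On $\mathcal E$, every principal submatrix of $H$ of order at most $4s$ has spectrum in $[1/(2A),3A^3]$. The set $S_0=S\cup T_0$ has at most $2s$ elements and contains the support of $h$. For $r\le R$ we have $4^{-r}s/2\le k_r\le10\cdot4^{-r}s$. Together with $\log(es)\le n\lambda^2$, this gives
$$K_r\le C\log(es),\qquad\sqrt{K_r}\,\rho\le C\delta,\qquad K_r\sqrt{Q_r/n}\le C\delta.\tag{5}$$
In particular, $Q_r$ is smaller than every block size used in step $r$.

## 4. Two moment inequalities

The first inequality gives high moments of a winsorized mean from only eight moments of the summand.

**Lemma 6.** *Let $W$ be computed from $m$ observations, clipping at the $Q$-th largest value. Let $2\le q\le Q\le m$ and $\sigma=\|f\|_{L_8}$. For every unit vector $u$,*
$$\|u^\top(W[f]-E[xf])\|_{L_q}\le C\sigma\{\sqrt{q/m}+(Q/m)^{3/4}\}.$$

*Proof.* Put $U=u^\top x$ and $B=\sigma(m/Q)^{1/8}$. First clip at $B$ instead of $\hat t$. The bias is at most
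$$E[|U||f|^7]/B^6\le C\sigma(Q/m)^{3/4}.$$
For $k\ge2$,
$$E|U\operatorname{clip}(f,B)|^k\le B^{k-2}\sigma^2\|U\|_{L_{2k}}^k\le k!\,C^k\sigma^2B^{k-2}.$$
So the fluctuation has $L_q$ norm at most $C\sigma\{\sqrt{q/m}+(Q/m)^{7/8}\}$.

It remains to compare the two clipping levels. Let $N_B=\#\{i:|f(z_i)|>B\}$ and $Y=\max_{|I|=Q}\sum_{i\in I}|U_i|$. The two clipped values differ for at most $Q+N_B$ indices, and by at most $B+\hat t$. So the two averages differ by at most
$$(B+\hat t)(2+N_B/Q)\,Y/m.$$
There are at most $(em/Q)^Q$ sets $I$ of size $Q$. Bounding a maximum over them by a sum gives
$$E\,\hat t^{\,8Q}\le(em/Q)^Q\sigma^{8Q},\qquad\|Y\|_{L_{8Q}}\le(em/Q)^{1/8}\Big\|\sum_{i\le Q}|U_i|\Big\|_{L_{8Q}}\le C(m/Q)^{1/8}Q .$$
Also $N_B$ is binomial with mean at most $Q$, so $\|N_B\|_{L_{2Q}}\le CQ$. By Hölder's inequality the difference has $L_Q$ norm at most $C\sigma(Q/m)^{3/4}$. ∎

The second inequality controls a product of independent errors through their one-dimensional marginals. The term $j+|T|/q$ is a sum rather than a product, and this is what avoids extra logarithms in Theorem 1.

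**Lemma 7.** *Let $q$ be a positive multiple of $8$. Let $\hat v_1,\dots,\hat v_j$ be independent random vectors and $v_1,\dots,v_j$ fixed vectors, all supported on $T$. Put $\omega_l=\sup_{\|u\|=1}\|u^\top(\hat v_l-v_l)\|_{L_q}$. Then, with $E_x$ denoting integration over an independent $x$,*
$$\Big\|\Big(E_x\prod_l(x^\top\hat v_l)^8\Big)^{1/8}\Big\|_{L_q}\le\prod_lC\Big(\sqrt j\,\|v_l\|+\omega_l\sqrt{j+|T|/q}\Big).$$

*Proof.* Put $d=q/8$, and let $X$ have $d$ independent rows distributed as $x_T$. By independence and the AM–GM inequality, the $q$-th power of the left side is
$$E_X\prod_lE_{\hat v_l}\prod_{i\le d}(X\hat v_l)_i^8\le E_X\prod_lE_{\hat v_l}\big(\|X\hat v_l\|/\sqrt d\big)^q .$$
Fix $X$. A $1/2$-net of the unit sphere of $\mathbb R^d$ with at most $5^d$ points gives
$$\big(E_{\hat v_l}\|X\hat v_l\|^q\big)^{1/q}\le\|Xv_l\|+2\cdot5^{1/8}\|X\|\,\omega_l .$$
Now apply Hölder's inequality in $X$ to the $j$ factors. By (A1) and the usual net bounds,
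$$\big\|\,\|Xv_l\|\,\big\|_{L_{jq}}\le C(\sqrt d+\sqrt{jq})\|v_l\|,\qquad\big\|\,\|X\|\,\big\|_{L_{jq}}\le C(\sqrt{|T|}+\sqrt d+\sqrt{jq}).$$
Dividing each factor by $\sqrt d$ finishes the proof. ∎

## 5. The corrected score

The quadratic part of (1) would be minimized exactly at $\beta^*$ if $\hat G_r(T)$ were equal to $Hh$. We show that the difference is the centred ordinary score plus a small remainder.

For a random vector $g$, let $[g]_q$ be the supremum of $\|u^\top g\|_{L_q}$ over sparse unit vectors $u$. For a fixed vector write $[g]$. Put
$$\xi=\frac1n\sum_{i\in\text{fold 3}}x_ic_0(z_i)-E[xc_0].$$

**Proposition 8.** *Fix $r\le R$ and a set $T$ with $|T\cup S_0|\le4s$. Write $\hat G_r(T)-Hh=\xi+\chi$. Let $q=Q_r$, or let $r=R$ and $q=8$. Then, uniformly in $r$ and $T$,*
$$[\chi]_q\le C\big\{\theta\sqrt{q/n}+\rho(4\theta)^{r+1}+\delta\|h_{T^c}\|\big\}.$$

*Proof.* Write $K=K_r$ and $Q=Q_r$. Note that $\|Mg\|\le C[g]$ for fixed $g$. Define symmetric multilinear maps
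$$\Phi_j(v_1,\dots,v_j)=E\Big[x\,c_j\prod_lx^\top v_l\Big]+1\{j=1\}Hv_1,\qquad0\le j\le K .$$
In particular $\Phi_1(v)=(H-\bar H)v$. For sparse arguments, the event $\mathcal E$ and Hölder's inequality give
$$[\Phi_0]\le C\rho,\qquad[\Phi_1(v)]\le C\delta\|v\|,\qquad[\Phi_j(v_1,\dots,v_j)]\le C^j\|v_1\|\prod_{l\ge2}\big(\sqrt K\|v_l\|\big)\quad(j\ge2).\tag{6}$$

**Step 1: population trees.** Consider trees in which every node has at most $K$ children. If the root of $\tau$ has subtrees $\tau_1,\dots,\tau_j$, define recursively
$$g_\tau=\Phi_j(Mg_{\tau_1},\dots,Mg_{\tau_j}).$$
We claim that
$$[g_\tau]\le C_1\rho\,\theta^{|\tau|-1},\tag{7}$$
where $C_1\ge1$ is a constant that works for a leaf. Suppose (7) holds for the subtrees. Since $\sum_l(|\tau_l|-1)=|\tau|-1-j$, the bounds (5) and (6) give
$$[g_\tau]\le(CC_1)^j\delta^{\max(1,j-1)}\rho\,\theta^{|\tau|-1-j}.$$
For any fixed $C'$ and large $n$,
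$$C'^{\,j}\delta^{\max(1,j-1)}\le(C'\delta^{1/2})^j\le\theta^j\qquad\text{for all }j\ge1.\tag{8}$$
This proves (7).

**Step 2: bias.** Put $\Phi(v)=\sum_{j\le K}\Phi_j(v,\dots,v)$. Expand $\psi^*$ around $x^\top b$ and use $E[x\psi^*]=0$. By (A2), Hölder's inequality and (5),
$$[\Phi(h)-Hh]\le\sup_{\|u\|=1}A^{K+1}E\big[|u^\top x||x^\top h|^{K+1}\big]\le\rho(C\delta)^K\le\rho\,\theta^K .$$

Put $G=\sum_{|\tau|\le K}g_\tau$ and $v=MG$. By (7), $\|v\|\le C\rho$. By multilinearity, $\Phi(v)$ is the sum of $g_\tau$ over the trees whose root has at most $K$ subtrees, each with at most $K$ nodes. Every tree with at most $K$ nodes occurs exactly once in this sum. Hence
$$[\Phi(v)-G]\le\sum_{k>K}4^kC_1\rho\,\theta^{k-1}\le C\rho(4\theta)^K .$$

The vector $v-h$ is sparse. Telescoping each multilinear term and using (5) and (6),
$$[\Phi(v)-\Phi(h)]\le\Big(C\delta+\sum_{j\ge2}jC^j\delta^{j-1}\Big)\|v-h\|\le C\delta\|v-h\| .$$

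Finally, $MH$ fixes every vector supported on $T$. So $v-h=M(G-Hh)+(MH-\mathrm{Id})h_{T^c}$, and
$$\|v-h\|\le C[G-Hh]+C\|h_{T^c}\|.$$
Combine the last four displays and absorb the term $C\delta[G-Hh]$ on the left. This gives
$$[G-Hh]\le C\rho(4\theta)^K+C\delta\|h_{T^c}\|.\tag{9}$$

**Step 3: fluctuations.** Fix $\tau$ with $|\tau|\le K$. Put
$$m=\lfloor n/|\tau|\rfloor,\qquad\omega=\sqrt{q/m},\qquad\nu=\sqrt K\rho+K\sqrt{q/n}.$$
We need the two inequalities
$$\nu\le C\delta,\qquad\nu(Q/m)^{3/4}\le C\delta\omega.\tag{10}$$
The first follows from (5), and it implies the second when $q=Q$. When $r=R$ and $q=8$, we have $Q\le16n\lambda^2$ and $\nu\le CK\rho$. Therefore
$$\nu(Q/m)^{3/4}\le CK^{7/4}\rho\lambda^{3/2}=C\,\frac{K^{7/4}}{s^{1/4}}\,\frac{\delta^{3/2}}{\sqrt n}\le C\delta\omega,$$
because $K\le C\log(es)$.

Consider a node of $\tau$. Let $\tau'$ be the subtree rooted there, and let $\hat g$ be its computed value. We prove by induction that
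$$[\hat g-g_{\tau'}]_q\le C_2\,\omega\,\theta^{|\tau'|-1}.\tag{11}$$
At a leaf, $|c_0|\le|\psi^*|+A|x^\top h|$, so $(u^\top x)c_0$ is sub-exponential. Bernstein's inequality gives (11) and fixes $C_2\ge1$.

Now let the node have $j\ge1$ children, with subtrees $\tau_l$ and values $\hat g_l$. Put $\hat v_l=M\hat g_l$, $v_l=Mg_{\tau_l}$ and $\theta_l=\theta^{|\tau_l|-1}$. The $\hat v_l$ are independent of one another and of the node's own block. In the rest of this step, $C$ may depend on $C_1$ and $C_2$.

By (7) and the induction hypothesis, $\|v_l\|\le C\rho\theta_l$ and $\omega_l\le C\omega\theta_l$, in the notation of Lemma 7. So each factor in that lemma is at most
$$C\big(\sqrt K\rho+\omega\sqrt{K+4s/q}\big)\theta_l\le C\nu\theta_l .$$
The same bound holds if $\hat v_l$ is replaced by the constant $v_l$.

With $f=c_j\prod_lx^\top\hat v_l$, we have
$$\hat g-g_{\tau'}=\{W[f]-E_z[xf]\}+\{\Phi_j(\hat v_1,\dots,\hat v_j)-\Phi_j(v_1,\dots,v_j)\}.$$

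For the first bracket, apply Lemma 6 conditionally on the children, and then Lemma 7. By (10), its $[\cdot]_q$ norm is at most
$$\{\omega+(Q/m)^{3/4}\}(C\nu)^j\prod_l\theta_l\le\omega(C\delta)^j\prod_l\theta_l .$$

If $j=1$, the second bracket is $(H-\bar H)(\hat v_1-v_1)$. For a sparse unit $u$, the restriction of $(H-\bar H)u$ to $T$ has norm at most $C\delta$. So this bracket has $[\cdot]_q$ norm at most $C\delta\omega\theta_1$.

If $j\ge2$, the inner product of the second bracket with $u$ telescopes to $\sum_l\phi_l^\top(\hat v_l-v_l)$, where
$$\phi_l=E_z\Big[x\,(u^\top x)\,c_j\prod_{i<l}x^\top\hat v_i\prod_{i>l}x^\top v_i\Big].$$
The vector $\phi_l$ is independent of $\hat v_l$. By Hölder's inequality and Lemma 7, the $L_q$ norm of $\|\phi_l\|$ is at most $C^j\delta^{j-1}\prod_{i\ne l}\theta_i$. Conditioning on $\phi_l$ in each term bounds the second bracket by $jC^j\delta^{j-1}\omega\prod_l\theta_l$.

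In all cases the total is at most $C^j\delta^{\max(1,j-1)}\omega\,\theta^{|\tau'|-1-j}$. By (8), this proves (11).

**Step 4: summation.** The one-node tree contributes exactly $\xi$ to $\hat G_r(T)-G$. By (11), the other trees contribute at most
$$C\sum_{k\ge2}4^k\sqrt{kq/n}\;\theta^{k-1}\le C\theta\sqrt{q/n}$$
in $[\cdot]_q$. Adding (9) completes the proof. ∎

## 6. Proofs of Theorems 1 and 2

Let $L$ be $(H_{SS})^{-1}$ padded with zeros, and let $L'=\mathrm{Id}-HL$. Given $r$ and $T$, put $\zeta=\hat G_r(T)-Hh$, and let $F$ be the quadratic part of (1). Then $\nabla F(\gamma)=H(\gamma-\beta^*)-\zeta$. The minimizer of $F$ among vectors supported on $S$ is therefore
$$\beta^\circ=\beta^*+L\zeta,\qquad\text{with}\quad\nabla F(\beta^\circ)=-L'\zeta,\quad\nabla_SF(\beta^\circ)=0 .$$

### Uniformity over working sets

The set $T$ used by the algorithm depends on fold 3, so we need a bound that is uniform in $T$. Let
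$$\mathcal T_r=\{T:\ |T\triangle S_0|<k_r,\ \|h_{T^c}\|\le\lambda\sqrt{k_r}\}.$$
Every such $T$ has $|T\cup S_0|\le4s$. We claim that, with probability tending to one,
$$\max\{\|L\zeta\|_{(k_r)},\|L'\zeta\|_{(k_r)}\}\le\eta\lambda\sqrt{k_r}\qquad\text{for all }r\le R,\ T\in\mathcal T_r.\tag{12}$$

Write $\zeta=\xi+\chi$ and $k=k_r$. If a unit vector $u$ has at most $2s$ nonzero entries, then $L^\top u$ and $L'^\top u$ are sparse, with norms bounded in terms of $A$. In particular, each entry of $L\xi$ and $L'\xi$ is an average of $n$ centred variables whose sub-exponential norms are bounded in terms of $A$. All these entries are at most $\eta\lambda/2$ in modulus, except with probability $4p\exp(-c(A)n\lambda^2)$. This tends to zero when $C_0$ is large.

For $T\in\mathcal T_r$, Proposition 8 gives $[\chi]_{Q_r}\le C\theta\lambda\sqrt k$. Here we used
$$\rho(4\theta)^{r+1}\le4\theta\,\delta2^{-r}\le C\theta\lambda\sqrt k .$$
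Take a $1/2$-net of the unit sphere on each support of size $k$, with at most $(5p)^k$ points in total. For each net point $u$, Markov's inequality of order $Q_r$ shows that
$$P\big(|u^\top L\chi|>\eta\lambda\sqrt k/4\big)\le(C\theta)^{Q_r}\le e^{-Q_r},$$
and likewise for $L'$. Also $|\mathcal T_r|\le(ep)^k$. The total failure probability is therefore at most
$$\sum_{r\le R}(ep)^{4k_r}e^{-8k_rn\lambda^2}\le(R+1)e^{-4n\lambda^2}\to0,$$
since $R+1\le Cn\lambda^2$. This proves (12). We now work on that event.

### Contraction

Let $r<R$ and $k=k_r$. We show that
$$\|\beta-\beta^*\|_{(k_r)}\le\tfrac14\lambda\sqrt{k_r}\quad\Longrightarrow\quad\|\mathsf{Step}_r(\beta)-\beta^*\|_{(k_{r+1})}\le\tfrac14\lambda\sqrt{k_{r+1}}.\tag{13}$$

Let $\mathcal B=\{j:|\beta_j-\beta_j^*|>\lambda\}$. The hypothesis gives $|\mathcal B|<k$, and hence $\|(\beta-\beta^*)_{\mathcal B}\|\le\lambda\sqrt k/4$.

Let $\mathcal M=\{j\in S:|\beta_j|<a\lambda\}$. For $j\in\mathcal M$ we have $|\beta_j-\beta_j^*|>|\beta_j^*|/2>\lambda$. So $\mathcal M\subseteq\mathcal B$ and $\|\beta^*_{\mathcal M}\|\le\lambda\sqrt k/2$. This has two consequences.

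- The working set satisfies $T\triangle S_0\subseteq\mathcal B$ and $\|h_{T^c}\|=\|\beta^*_{S\setminus T}\|\le\|\beta^*_{\mathcal M}\|$. Thus $T\in\mathcal T_r$.
- The weights satisfy $\|w_S\|\le\lambda\sqrt{|\mathcal M|}\le\|\beta^*_{\mathcal M}\|/C_0\le\eta\lambda\sqrt k$.

Let $J$ consist of $S$, $\mathcal B$ and the indices of the $k$ entries of $\nabla F(\beta^\circ)$ that are largest in modulus. Outside $J$ we have $w_j\ge\lambda/2$ and, by (12), $|\nabla_jF(\beta^\circ)|\le\eta\lambda$. Since $|J\setminus S|\le2k$, (12) also gives $\varepsilon\le3\eta\lambda\sqrt k$ in Lemma 4. Moreover $\sqrt{|J|}+4\varepsilon/\lambda\le4\sqrt s$, so (4) holds on $\mathcal E$. Lemma 4 and (12) yield
$$\|\mathsf{Step}_r(\beta)-\beta^*\|_{(k)}\le(3/\kappa+1)\eta\lambda\sqrt k\le\lambda\sqrt k/8 .$$
Since $k/4\le k_{r+1}\le k$, this proves (13).

### The last step

The input $\beta$ to $\mathsf{Step}_R$ satisfies $\|\beta-\beta^*\|_\infty\le\lambda$ in both cases of the theorem.

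- In case 1, intersect $\mathcal E$ with the event $\|\tilde\beta-\beta^*\|_\infty\le\lambda$. Thresholding then keeps exactly the coordinates in $S$, so $b$ obeys the same bound.
- In case 2, $\|h\|=o(\delta)$, so $b$ satisfies the hypothesis of (13) at $r=0$. Iterate (13) and use $k_R=1$.

It follows that $T=S_0\in\mathcal T_R$, that $w_S=0$, and that $w_j\ge\lambda/2$ off $S$. By (12), Lemma 4 applies with $J=S$ and $\varepsilon=0$. The output is therefore exactly
$$\beta^\circ=\beta^*+L\{\hat G_R(S_0)-Hh\}=\beta^*+L\xi+L\chi.\tag{14}$$
By (12), $\|\beta^\circ-\beta^*\|_\infty\le\eta\lambda<\beta_{\min}$. So each of the three estimators has the correct signs, and so does their average. This proves (a).

For (b), note that $S_0$ does not depend on fold 3 and that $h_{S_0^c}=0$. Proposition 8 with $q=8$ gives
$$[\chi]_8\le C\theta\big(n^{-1/2}+\rho\,2^{-R}\big)\le C\theta\,n^{-1/2}.$$
Thus $u^\top L\chi=o_P(n^{-1/2})$ for a unit vector $u$ supported on $S$.

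Next, $|c_0-\psi^*|\le A|x^\top h|$ and $\|(H_{SS})^{-1}-(\mathcal I_{SS})^{-1}\|\le C\delta$. So the centred variable
$$u^\top L\xi-\frac1n\sum_{i\in\text{fold 3}}u^\top(\mathcal I_{SS})^{-1}x_{i,S}\psi_i^*$$
has conditional variance at most $C\delta^2/n$, and it is also $o_P(n^{-1/2})$.

Remove the conditioning and average (14) over the three permutations. Each fold serves once as fold 3, so
$$\sqrt N\,u^\top(\hat\beta_S-\beta_S^*)=\frac1{\sqrt N}\sum_{i=1}^Nu^\top(\mathcal I_{SS})^{-1}x_{i,S}\psi_i^*+o_P(1).$$
The summands are independent and centred, with bounded fourth moments. Their variance is $u^\top(\mathcal I_{SS})^{-1}u\ge1/(2A^3)$. Lyapunov's theorem gives (b), and Theorem 1 is proved. ∎

### Proof of Theorem 2

Set $S=T_0=\{1,\dots,p\}$ and $s=p$. Then $n\lambda^2=\log n\ge\log(ep)$ for large $n$, and
$$\delta^2=\frac pn\log p+\frac pn\log\frac np\to0 .$$
Lemmas 4 and 5 with $w=0$ and $J=S$ show that, with probability tending to one, the MLE exists and $\|h\|\le\|\nabla F_1(\beta^*)\|/\kappa=O_P(\rho)$. So we may again work on $\mathcal E$.

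Proposition 8 uses neither the penalty nor the condition on $\beta_{\min}$. The estimator $b+H^{-1}\hat G_R(T)$ equals (14) by definition, and the proof of (b) applies unchanged. ∎

## 7. Proof of Proposition 3

**(i)** Fix $s-1$ elements of the support, and let the last one range over the other $p-s+1\ge p/2$ coordinates. The logistic cumulant function has second derivative at most $1/4$. So the Kullback–Leibler divergence between any two of these laws of the sample is at most $N\gamma^2/4$. Fano's inequality gives $N\gamma^2/4\ge(1-o(1))\log(p/2)$. The second claim follows from $\gamma^2\le1/s$.

**(ii)** Work in $\mathbb R^S$, and let $\mu$ be the logistic function. Let $g$ and $\hat H$ be the average score and the average negative Hessian at $\beta^*$, computed from all $N$ observations. Let $\Delta$ be the error of the oracle MLE.

As in the proof of Theorem 2, $\|\Delta\|=O_P(\rho)$. Bernstein's inequality on a net gives $\|\hat H-\mathcal I\|=O_P(\rho)$. By Chevet's inequality, the expected $\ell_2\to\ell_3$ norm of an $N\times s$ standard Gaussian matrix is at most $C(\sqrt s+N^{1/3})$. Since $s\le N^{2/3}$,
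$$\sup_{\|v\|=1}\frac1N\sum_i|x_i^\top v|^3=O_P(1).$$

The score equation now gives $g=\hat H\Delta+O_P(\rho^2)$ in norm, and hence $\Delta=\mathcal I^{-1}g+O_P(\rho^2)$. Also $E\|g\|^2=\operatorname{tr}\mathcal I/N$ and $\operatorname{Var}\|g\|^2=O(s/N^2+s^2/N^3)$. So for some $c>0$, $\|\Delta\|^2\ge c\rho^2$ with probability tending to one.

Expand the intercept coordinate of the score equation one order further:
$$g_1=e_1^\top\hat H\Delta+\tfrac12\Delta^\top V\Delta+O_P(\rho^3),\qquad V=\frac1N\sum_i\mu''(x_i^\top\beta^*)x_ix_i^\top .$$
Since $\|\beta^*-e_1\|\to0$, we have $\|V-\mu''(1)\mathrm{Id}\|=o_P(1)$, and $\mu''(1)<0$. The matrix $\hat H$ depends only on the design, and $g$ is centred given the design. A conditional variance bound therefore gives
$$e_1^\top(\hat H-\mathcal I)\Delta=O_P(\rho/\sqrt N)+O_P(\rho^3).$$
With $u=\mathcal Ie_1$, we conclude that
$$u^\top\Delta=\tfrac12|\mu''(1)|\,\|\Delta\|^2+o_P(\rho^2)+O_P(N^{-1/2}).$$
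Since $\sqrt N\rho^2\to\infty$, it follows that $\sqrt N\,u^\top\Delta\to\infty$ in probability, while $u^\top\mathcal I^{-1}u\le1/4$. So (b) fails. ∎
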